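# The efficiency bound for high-dimensional instrumental variables regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference for one coefficient of a linear instrumental variables model in which both stages are high-dimensional and sparse. Gold, Lederer and Tao proved that a one-step update of the two-stage Lasso is asymptotically normal with the variance of two-stage least squares, and they conjectured that this variance is optimal. We disprove the conjecture. Under the weaker growth condition $s\log p=o(\sqrt n)$, we construct an asymptotically normal estimator whose variance is never larger and can be smaller by an arbitrary factor, even for Gaussian data with identity precision matrix. We then determine the efficiency bound exactly at the Gaussian laws of an approximately sparse class and characterize when it equals the classical bound. Finally, we identify the sharp $\ell_1$ radius up to which a single estimator can adapt to it.

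**Keywords:** high-dimensional inference, instrumental variables, de-biasing, efficiency.

## 1. Introduction

### 1.1 Overview

Consider the linear instrumental variables (IV) model
$$
y=x^\top\beta+u,\qquad x=A^\top z+v,\qquad E[zu]=0,\quad E[zv^\top]=0, \tag{1}
$$
where the numbers of regressors $x$ and of instruments $z$ may both exceed the sample size $n$. Let $\Theta$ be the precision matrix of $A^\top z$. Gold, Lederer and Tao [13] showed that a one-step update of the two-stage Lasso is asymptotically normal for $\beta_j$ when $\beta$, $A$ and $\Theta$ are sufficiently sparse. With homoscedastic errors its variance is $\sigma_u^2\Theta_{jj}$, which is the efficiency bound in fixed dimension. They conjectured that this variance remains optimal in high dimensions, in the sense of Janková and van de Geer [15].

We show that the conjecture is false and find the correct bound. In ordinary regression the design is ancillary, so sparsity of its precision matrix carries no information about $\beta$. Endogeneity changes this. The classical least favorable perturbation of $\beta_j$ also moves the first stage, and it shifts the $j$th column of $\Theta$ along $\Theta E[uv]$. When many regressors are endogenous, this vector can be dense. The perturbation then violates the sparsity assumptions under which normality was proved. Those assumptions therefore supply additional moment conditions, which we use to reduce the variance.

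### 1.2 Our contributions

Our first result, Theorem 3.4, strengthens the weak limit theorem of [13]. It gives an asymptotically normal estimator with a variance $V$ that never exceeds theirs, and it allows heteroscedastic errors. For a common sparsity level $s$, it requires $s\log p=o(\sqrt n)$ in place of $s^3\log p=o(\sqrt n)$. This condition cannot be weakened (Proposition 3.5).

Our second result, Theorem 4.1, determines exactly which asymptotic variances are attainable at well-conditioned Gaussian laws. Corollary 4.2 deduces a necessary and sufficient condition for the classical variance to be optimal. In a model with one common confounder that meets all assumptions of [13], the classical variance is $1+\sigma^2$ and the optimal variance is $\sigma^2$, where $\sigma>0$ is arbitrary (Proposition 5.1).

Our third result, Theorem 4.4, concerns adaptation. The bound is defined by a vector of optimal weights. One estimator attains it wherever these weights have $\ell_1$ norm $o(\sqrt{n/\log p})$, and no estimator does so up to a radius of order $\sqrt{n/\log p}$.

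### 1.3 Related work

Inference with many endogenous regressors is also developed in [3, 5, 9, 12]. The estimators of [3, 5, 9], like that of [13], have influence functions $(z^\top f)u$ with $E[x\,z^\top f]=e_j$. Their variances are thus at least the classical GMM bound. Belloni, Hansen and Newey [3] need the orthogonal instrument to have $o(\sqrt n/\log p)$ nonzero coefficients; in our model it can have $s^2$.

For ordinary regression, [15] proves efficiency of the de-biased Lasso when the least favorable direction is sparse. Van de Geer [20] shows that a smaller variance is possible when the precision matrix is *not* sparse, and studies Cramér–Rao bounds over restricted directions; see also [2]. We take the idea of restricting directions from these papers. Our gain has a different source: it is caused by sparsity of $\Theta$ and already occurs at $\Theta=I$. Dense confounding is exploited without instruments in [14].

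Choosing weights to minimize variance under a bias constraint goes back to [16] and, for moment conditions, to [1]. We also use cross-fitting [10], the sparsity measure of [21], and a mixture construction from [6]. Program 4.3 adapts approachability [4] and multiplicative weights [19]. Sequentially built weights appear in a different de-biasing problem in [11].

### 1.4 Organization

Section 2 introduces the model and pilot estimators. Section 3 presents the new update and its weak limit. Section 4 treats efficiency, and Section 5 gives the counterexample. Proofs are collected in the Appendix.

### 1.5 Basic notation and preliminaries

We observe $n$ i.i.d. copies of $W=(y,x,z)$, with $x\in\mathbb R^{p_x}$, $z\in\mathbb R^{p}$, $p_x\le p$ and $p\to\infty$. Laws and tuning parameters may depend on $n$. We write $E_I$ for the average over a subsample $I$ and $E_n$ for the full average. We put $\|X\|_P=(EX^2)^{1/2}$ and $\|X\|_I=(E_IX^2)^{1/2}$. For matrices, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_F$ is the Frobenius norm. The sub-Gaussian and sub-exponential norms are $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$. The letters $c,C$ denote positive constants that do not depend on $n$ or on the law within the class considered.

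## 2. Two-stage estimation

### 2.1 Model

Let $\alpha^l$ be the $l$th column of $A$, and define
$$
\Sigma=E[zz^\top],\quad G=E[zx^\top]=\Sigma A,\quad \Sigma_d=A^\top\Sigma A,\quad \Theta=\Sigma_d^{-1},\quad \Omega=\operatorname{cov}(u,v).
$$
Fix $j$ and put
$$
\theta=\Theta e_j,\qquad \gamma=A\theta,\qquad w=z^\top\gamma,\qquad \nu=v^\top\theta .
$$
The asymptotic variance in [13] is $\omega^2=E[w^2u^2]$. It equals $\sigma_u^2\Theta_{jj}$ when $E[u^2\mid z]=\sigma_u^2$. Let $s\ge2$, let $M$ be a sufficiently large constant, and set
$$
\lambda=\sqrt{(\log p)/n},\qquad k=s\sqrt{\log p}.
$$

**Assumption 2.1 (The class $\mathcal P(s,M)$).** The vector $W$ is centered and satisfies (1), and:

1. $u$ and each coordinate of $z$ and $v$ have sub-Gaussian norm at most $M$;
2. the eigenvalues of $\Sigma$ and $\Sigma_d$ are at least $1/M$;
3. each vector $a\in\{\beta,\theta,\alpha^1,\dots,\alpha^{p_x}\}$ satisfies $\|a\|_1\le M$ and $\sum_l\min(|a_l|/\lambda,1)\le s$.

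Let $\mathcal G(s,M)$ consist of the Gaussian members of $\mathcal P(s,M)$ for which the eigenvalues of $\Sigma$, $\Sigma_d$ and $\Omega$ lie in $[1/M,M]$. We abbreviate the two classes to $\mathcal P$ and $\mathcal G$. Except in Proposition 3.5, we assume throughout that
$$
k\lambda=\frac{s\log p}{\sqrt n}\to0. \tag{2}
$$

**Remark 2.2 (Comparison of assumptions).** In [13], $\beta$, the $\alpha^l$ and the rows of $\Theta$ have bounded $\ell_1$ norms, and $\|\beta\|_0\le s_\beta$, $\|\alpha^l\|_0\le s_A$ and $\sum_l|\Theta_{il}|^q\le s_\Theta$ for some $q\in[0,1)$. Condition 3 then holds with $s=\max(2,s_\beta,s_A,s_\Theta\lambda^{-q})$. With the tolerance chosen there, the growth conditions of [13] include
$$
s_A^2s_\beta\log p=o(\sqrt n),\qquad s_A^{1-q}s_\Theta\lambda^{-q}\log p=o(\sqrt n),
$$
and these imply (2). The lower eigenvalue bound on $\Sigma$ enters Theorem 3.4 only through the first-stage $\ell_1$ rate. For exactly sparse $\alpha^l$, the compatibility condition of [13] gives the same rate.

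### 2.2 Pilot estimators

On a subsample $I$ of size at least $n/5$, put $\hat\Sigma=E_I[zz^\top]$ and $\hat G=E_I[zx^\top]$. Following [7, 8, 12], let $\hat\alpha^l$, $\hat\beta$ and $\hat\theta$ be vectors of least $\ell_1$ norm such that, respectively,
$$
\|\hat Ge_l-\hat\Sigma\hat\alpha^l\|_\infty\le C_0\lambda,\qquad
\|E_I[zy]-\hat G\hat\beta\|_\infty\le C_0\lambda,\qquad
\|\hat G^\top\hat A\hat\theta-e_j\|_\infty\le C_0'\lambda .
$$
Put $\hat\gamma=\hat A\hat\theta$, $\vartheta=(\beta,\theta,\gamma)$ and $\hat\vartheta=(\hat\beta,\hat\theta,\hat\gamma)$. Any infeasible program in this paper returns zero.

**Lemma 2.3 (Pilot error).** For suitable constants $C_0,C_0'$, we have $\|\hat\vartheta-\vartheta\|_1\le Cs\lambda$ with probability tending to one, uniformly over $\mathcal P$.

## 3. Main proposal

### 3.1 One-step with control variates

The parameter $\vartheta$ solves $E\,m(\vartheta)=0$, where
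$$
m(\vartheta)=\big(z(y-x^\top\beta),\ \ z(x^\top\theta-z^\top\gamma),\ \ e_j-x\,z^\top\gamma\big).
$$
The classical update weights only the first block. We weight all three by $\Lambda=(f,g,\rho)\in\mathbb R^p\times\mathbb R^p\times\mathbb R^{p_x}$, and define
$$
\begin{aligned}
\phi_\Lambda&=\Lambda^\top m(\vartheta)=(z^\top f)u+(z^\top g)\nu+\rho_j-(x^\top\rho)w,\\
r_W(\Lambda)&=\big(e_j-x\,z^\top f,\ \ x\,z^\top g,\ \ -z\,z^\top g-z\,x^\top\rho\big),\\
r(\Lambda)&=E\,r_W(\Lambda)=\big(e_j-G^\top f,\ \ G^\top g,\ \ -\Sigma g-G\rho\big).
\end{aligned}
$$
Since $m$ is affine in $\vartheta$, direct expansion gives the following identity.

**Lemma 3.1 (Decomposition).** For every $\vartheta'=(\beta',\theta',\gamma')$,
$$
\beta'_j+\Lambda^\top m(\vartheta')-\beta_j=\phi_\Lambda+r_W(\Lambda)^\top(\vartheta'-\vartheta).
$$

By Lemma 2.3, the bias of the update is $O(k\|r(\Lambda)\|_\infty/\sqrt n)$. This leads us to
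$$
V(\delta,R)=\min\big\{E\phi_\Lambda^2:\ k\|r(\Lambda)\|_\infty\le\delta,\ \|\Lambda\|_1\le R\big\},\qquad V(\delta)=V(\delta,\infty). \tag{3}
$$
We write $\mu=\delta/k$.

The classical weights $\Lambda^\circ=(\gamma,0,0)$ satisfy $r(\Lambda^\circ)=0$ and $\phi_{\Lambda^\circ}=wu$. Hence $V(\delta,R)\le\omega^2$ whenever $R\ge M^2$. The equation $r(\Lambda)=0$ forces $g=-A\rho$ and $\Sigma_d\rho=0$, so $V(0)$ is the classical GMM bound. However, $V(\delta)$ can stay far below $V(0)$ as $n\to\infty$ and $\delta\to0$. For instance, the weights $(\gamma,0,\rho)$ replace $u$ by the regression residual $u-x^\top\rho$, and they are admissible as soon as every entry of $G\rho$ is small.

### 3.2 Estimating the weights

Split the sample into two halves. On each half $I$, compute $\hat\vartheta$ and $\hat r(\Lambda)=E_I\,r_W(\Lambda)$, and solve the following convex program.

**Program 3.2 (Program for $\hat\Lambda$).**
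$$
\text{minimize } E_I\big(\Lambda^\top m(\hat\vartheta)\big)^2\quad\text{subject to}\quad\|\hat r(\Lambda)\|_\infty\le\mu,\quad\|\Lambda\|_1\le R .
$$

Let the superscript $(i)$ mark quantities computed on the half that does not contain $i$. Define
$$
\hat\phi_i=\hat\Lambda^{(i)\top}m(W_i;\hat\vartheta^{(i)}),\qquad
\tilde\beta_j=\frac1n\sum_{i=1}^n\big(\hat\beta_j^{(i)}+\hat\phi_i\big),\qquad
\hat V=\frac1n\sum_{i=1}^n\hat\phi_i^2 . \tag{4}
$$

### 3.3 Asymptotic normality

**Definition 3.3 (Pivots).** A possibly randomized pair $(T_n,\hat\sigma_n)$ with $\hat\sigma_n>0$ is a *pivot* on a class if $\sqrt n(T_n-\beta_j)/\hat\sigma_n\rightsquigarrow N(0,1)$ along every sequence of laws in the class. It has *scale at most $\sigma_n$* at a sequence $(P_n)$ if $(\hat\sigma_n-\sigma_n)_+\to0$ in $P_n$-probability.

**Theorem 3.4 (Weak limits).** Let $\delta\to0$ and $R\ge M^2$ satisfy $Rk\lambda=o(\delta)$ and $R^2\lambda\to0$. Let $\phi^*$ attain $V=V(\delta,R)$. Along every sequence of laws in $\mathcal P$,
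$$
\sqrt n(\tilde\beta_j-\beta_j)=\sqrt n\,E_n\phi^*+o_P(1),\qquad \hat V=V+o_P(1),\qquad V\le\omega^2 .
$$
If $V$ is bounded away from zero, then $\sqrt n(\tilde\beta_j-\beta_j)/\hat V^{1/2}\rightsquigarrow N(0,1)$.

Moreover, let $\epsilon_n\to0$ slowly enough. Adding an independent $N(0,\epsilon_n^2/n)$ variable to $\tilde\beta_j$, and $\epsilon_n^2$ to $\hat V$, gives a pivot on all of $\mathcal P$ with scale at most $V^{1/2}$.

The choice $R=M^2$, $\delta=\sqrt{k\lambda}$ is always admissible, so (2) is the only growth condition. The added noise serves only to cover laws at which $V\to0$, where $\tilde\beta_j$ converges faster than $n^{-1/2}$.

Condition (2) is necessary, for the same reason as in ordinary regression [6]. Let $P^0$ be the Gaussian law with $A=\Sigma=I$, $\Omega=I$ and $\beta=0$.

**Proposition 3.5 (Necessity of the growth condition).** Suppose that $p_x=p$, $n^3\le p\le e^{\sqrt n}$ and $\liminf k\lambda>0$. Then no pivot on $\mathcal G$ has bounded scale at $P^0$.

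## 4. Efficiency

### 4.1 The efficiency bound

Call a sequence $(P_n)$ *interior* if $P_n\in\mathcal G(s/2,M/2)$. Write $V_n$ and $\omega_n$ for $V$ and $\omega$ at $P_n$.

**Theorem 4.1 (Efficiency bound).** Let $(P_n)$ be interior and let $\sigma_n\ge0$ be bounded. A pivot on $\mathcal G$ with scale at most $\sigma_n$ at $(P_n)$ exists if and only if
$$
\liminf_{n\to\infty}\big(\sigma_n^2-V_n(\delta)\big)\ge0\qquad\text{for every fixed }\delta>0 .
$$

The bound is thus obtained from $V_n(\delta)$ by letting $n\to\infty$ first and $\delta\to0$ second. The conjectured bound takes the limits in the opposite order. Since $\mathcal G\subset\mathcal P$, the lower bound also applies to pivots on $\mathcal P$.

### 4.2 When the classical scale is optimal

Define
$$
D(\delta)=\max\big\{E[u\,x^\top\rho]:\ E(x^\top\rho)^2\le1,\ k\|\Sigma_d\rho\|_\infty\le\delta\big\}.
$$
This measures the endogeneity of those combinations of regressors that are almost uncorrelated with every coordinate of $A^\top z$.

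**Corollary 4.2 (Validity of the conjecture).** On $\mathcal G$, for $0<\delta\le1$,
$$
cD(\delta)^2-C\mu\ \le\ \omega^2-V(\delta)\ \le\ CD(\delta)+C\mu . \tag{5}
$$
Consequently, at an interior sequence, some pivot on $\mathcal G$ has scale at most $\sigma_n$ with $\limsup(\omega_n-\sigma_n)>0$ if and only if
$$
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}D_n(\delta)>0 .
$$

Hölder's inequality gives $D(\delta)\le\delta\|\Theta E[uv]\|_1/k$. The classical scale is therefore optimal whenever $\|\Theta E[uv]\|_1=O(s\sqrt{\log p})$.

### 4.3 Adaptation

The pivot constructed for Theorem 4.1 is valid on all of $\mathcal G$, but it is tailored to $(P_n)$. Program 3.2 needs no such knowledge, but it restricts $R$. The next program removes as much of this restriction as is possible.

Let $K\ge2M^2$ and $C_1$ be large constants, and put
$$
\mathcal L=\{\Lambda:\|\Lambda\|_1\le R,\ \|\Lambda\|_2\le K\},\qquad B=((R+s)\lambda)^{-1/2}.
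$$
Let $H(t)=t^2-(|t|-B)_+^2$ be the Huber loss.

**Program 4.3 (Sequential program for $\hat\Lambda$).** Split the half $I$ into equal parts $I'$ and $I''$, and compute $\hat\vartheta$ and $\hat r$ on $I'$. For $\|q\|_1\le1$, let $\Lambda(q)$ be the solution of least Euclidean norm to
$$
\text{minimize } E_{I'}H\big(\Lambda^\top m(\hat\vartheta)\big)\quad\text{subject to}\quad\Lambda\in\mathcal L,\quad q^\top\hat r(\Lambda)+C_1R\lambda\|q\|_2\le\mu .
$$
Enumerate $I''$ as $W_1,\dots,W_T$. Starting from $S_0=0$, set
$$
q_{i,l}=\frac{\sinh(\lambda S_{i-1,l})}{\sum_{l'}\cosh(\lambda S_{i-1,l'})},\qquad\Lambda_i=\Lambda(q_i),\qquad S_i=S_{i-1}+r_{W_i}(\Lambda_i).
$$
Return $\hat\Lambda=T^{-1}\sum_i\Lambda_i$.

**Theorem 4.4 (Sharp range of adaptation).** Let $\delta\to0$ with $k\lambda=o(\delta)$, and let $R\ge2M^2$.

1. If $R\lambda\to0$, then (4) with Program 4.3 gives a pivot $(\tilde\beta_j,\hat V^{1/2})$ on $\mathcal G$, and $\hat V=V(\delta,R)+o_P(1)$ along every sequence in $\mathcal G$.
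2. If $\liminf R\lambda>0$ and $p_x=p\ge n^3$, then no pivot on $\mathcal G$ has scale at most $V(\delta,R)^{1/2}$ at every interior sequence.

The proof of Theorem 4.1 shows that the weights attaining $V(\delta)$ satisfy $\|f\|_1+\|g\|_1\le Ck/\delta=o(1/\lambda)$ and $\|\rho\|_2\le C$. The radius therefore restricts only $\rho$. In particular, if $p_x\log p=o(n)$, a single estimator attains $V(\delta)$ throughout $\mathcal G$.

## 5. A common confounder

Let $p_x=p$, $j=1$, $A=\Sigma=I$ and $\beta=e_1$. Then $\Theta=I$, and all sparsity indices equal one. Let
$$
u=\zeta+\sigma\varepsilon,\qquad v=\eta+\zeta b,
$$
where $(z,\zeta,\varepsilon,\eta)$ is standard Gaussian and $\sigma>0$ is fixed. The first $\kappa$ entries of $b$ equal $a\in(0,1]$, and the others vanish. This model satisfies the assumptions of [13], and $\omega^2=1+\sigma^2$. We take $M$ large, depending on $\sigma$.

**Proposition 5.1 (Counterexample).**

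1. If $a=1$ and $\kappa/k\to\infty$, Program 3.2 yields a pivot on $\mathcal P$ with squared scale at most $\sigma^2$.
2. If $a=\kappa^{-1/2}$, $\kappa/k^2\to\infty$ and $\kappa\lambda^2\to0$, the sequence is interior. Program 4.3 yields a pivot on $\mathcal G$ with squared scale at most $\sigma^2+2/3$.
3. Neither value can be lowered, even if validity is required only at members of the respective class with $\Theta=I$, $\|\beta\|_0\le1$ and $\max_l\|\alpha^l\|_0\le2$.
4. If $a\kappa=O(k)$, no pivot on $\mathcal P$ improves on $\omega^2$.

Parts 1 and 3 identify the optimal variance at this law within the parameter class of [13] itself, provided $s_A\ge2$. Its ratio to the conjectured value is $\sigma^2/(1+\sigma^2)$. Parts 1 and 4 locate the transition at $\kappa\asymp s\sqrt{\log p}$ endogenous regressors.

**Remark 5.2 (The formulation by moments).** The bounds of [15] concern estimators whose bias is $o(t)$ at distance $t=o(n^{-1/2})$ from a given parameter. The conjecture also fails in that formulation.

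Take $a=\kappa^{-1/2}$ with $\kappa\to\infty$. Let $\vartheta_0$ be the parameter of the example, and put $\rho=b/3$ and $\Lambda=(e_1,0,\rho)$. At this law, the statistic $1+E_n\Lambda^\top m(\vartheta_0)$ has variance $(\sigma^2+2/3+o(1))/n$; see Appendix D. Now consider a law whose $\Sigma$, $A$ and $\beta$ are within $t$ of those of the example in operator norm. By Lemma 3.1, the bias there is
$$
\rho^\top(\gamma-\gamma_0)+O(t^2)=O\Big(t\sqrt{(\|\gamma\|_0+1)/\kappa}+t^2\Big).
$$
This is $o(t)$ over the exactly sparse class whenever $s_As_\Theta=o(\kappa)$.

## 6. Conclusion

The sparsity assumptions that justify de-biasing in the IV model are over-identifying. Using them lowers the asymptotic variance to the value given by (3).

Our lower bounds are for Gaussian laws, as in [15]. The general formula of Theorem 4.1 is exact for the approximately sparse class of Assumption 2.1, which restricts only the $j$th column of $\Theta$. For the smaller class of [13], Theorem 3.4 applies at every law, but we have matched it from below only in the examples of Section 5. A general formula for that class, and for non-Gaussian laws, remains open.

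## References

1. Armstrong, T. and Kolesár, M. (2021). Sensitivity analysis using approximate moment condition models. *Quant. Econ.* **12** 77–108.
2. Bellec, P. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. *Bernoulli* **28** 713–743.
3. Belloni, A., Hansen, C. and Newey, W. (2022). High-dimensional linear models with many endogenous variables. *J. Econometrics* **228** 4–26.
4. Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* **6** 1–8.
5. Breunig, C., Mammen, E. and Simoni, A. (2020). Ill-posed estimation in high-dimensional models with instrumental variables. *J. Econometrics* **219** 171–200.
6. Cai, T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* **45** 615–646.
7. Cai, T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *J. Amer. Statist. Assoc.* **106** 594–607.
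8. Candès, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* **35** 2313–2351.
9. Caner, M. and Kock, A. B. (2018). High dimensional linear GMM. arXiv:1811.08779.
10. Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* **21** C1–C68.
11. Deshpande, Y., Javanmard, A. and Mehrabi, M. (2019). Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. arXiv:1911.01040.
12. Gautier, E. and Rose, C. High-dimensional instrumental variables regression and confidence sets. arXiv:1105.2454 (earlier versions with A. Tsybakov).
13. Gold, D., Lederer, J. and Tao, J. (2020). Inference for high-dimensional instrumental variables regression. *J. Econometrics* **217** 79–111. arXiv:1708.05499.
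14. Guo, Z., Ćevid, D. and Bühlmann, P. (2022). Doubly debiased lasso: high-dimensional inference under hidden confounding. *Ann. Statist.* **50** 1320–1347.
15. Janková, J. and van de Geer, S. (2018). Semiparametric efficiency bounds for high-dimensional models. *Ann. Statist.* **46** 2336–2359.
16. Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* **15** 2869–2909.
17. Kuchibhotla, A. K. and Chakrabortty, A. (2022). Moving beyond sub-Gaussianity in high-dimensional statistics. *Inf. Inference* **11** 1389–1456.
18. Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.
19. Plotkin, S., Shmoys, D. and Tardos, É. (1995). Fast approximation algorithms for fractional packing and covering problems. *Math. Oper. Res.* **20** 257–301.
20. van de Geer, S. (2019). On the asymptotic variance of the debiased Lasso. *Electron. J. Stat.* **13** 2970–3008.
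21. Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* **76** 217–242.

# Appendix: proofs and requisite materials

## A. Materials required for Section 2

Under Assumption 2.1, $\|\gamma\|_1\le M^2$, and $w$, $\nu$ and all coordinates of $W$ have bounded sub-Gaussian norms. A product of two such variables has bounded $\psi_1$ norm, and a product of four has bounded $\psi_{1/2}$ norm. By [17, Theorem 3.1], if $\|X\|_{\psi_\alpha}\le C$ with $\alpha\in\{1/2,1\}$ and $|I|\ge n/5$, then
$$
P\Big\{|(E_I-E)X|>C'\big(\sqrt{t/n}+t^{1/\alpha}/n\big)\Big\}\le2e^{-t}\qquad(t\ge0). \tag{6}
$$

*Proof of Lemma 2.3.* By (6) and a union bound, with probability tending to one, all empirical second moments of the coordinates of $W$ are within $C\lambda$ of their means. We work on this event.

The vectors $\alpha^l$ and $\beta$ are feasible, so $\|\hat\alpha^l\|_1\le\|\alpha^l\|_1$ and $\|\hat\beta\|_1\le\|\beta\|_1$. It follows that $\|\Sigma(\hat A-A)\|_\infty\le C\lambda$ and $\|G(\hat\beta-\beta)\|_\infty\le C\lambda$. Since $\Sigma_d=A^\top G$, also $\|\Sigma_d(\hat\beta-\beta)\|_\infty\le C\lambda$. Next,
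$$
\hat G^\top\hat A-\Sigma_d=(\hat G-G)^\top\hat A+A^\top\Sigma(\hat A-A)
$$
has entries bounded by $C\lambda$. Hence $\theta$ is feasible, $\|\hat\theta\|_1\le\|\theta\|_1$, and $\|\Sigma_d(\hat\theta-\theta)\|_\infty\le C\lambda$.

In each case, the error $h=\hat a-a$ therefore satisfies $\|h\|_2^2\le C\lambda\|h\|_1$, by Condition 2. The set $S=\{l:|a_l|>\lambda\}$ has $|S|\le s$ and $\|a_{S^c}\|_1\le s\lambda$. As $\|\hat a\|_1\le\|a\|_1$,
$$
\|h\|_1\le2\|h_S\|_1+2\|a_{S^c}\|_1\le C\sqrt{s\lambda\|h\|_1}+2s\lambda .
$$
Thus $\|h\|_1\le Cs\lambda$. Finally, $\hat\gamma-\gamma=(\hat A-A)\hat\theta+A(\hat\theta-\theta)$ has $\ell_1$ norm at most $Cs\lambda$. ∎

## B. Materials required for Section 3

For a compact convex set $\mathcal L\ni\Lambda^\circ$, let $V_{\mathcal L}$ be the minimum in (3) with $\Lambda\in\mathcal L$ in place of $\|\Lambda\|_1\le R$. Let $\Lambda^*$ be a minimizer, and put $\phi^*=\phi_{\Lambda^*}$. When norms involve estimated quantities, these are held fixed.

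**Lemma B.1 (Generic weights).** Let $\delta\to0$ and $\sup_{\mathcal L}E\phi_\Lambda^4=o(n)$. Suppose that the weights $\hat\Lambda\in\mathcal L$ computed on each half satisfy

- (a) $\|r(\hat\Lambda)\|_\infty\le\mu(1+o_P(1))$;
- (b) $\|\phi_{\hat\Lambda}\|_P^2\le V_{\mathcal L}+o_P(1)$;
- (c) $\|\hat\Lambda^\top\{m(\hat\vartheta)-m(\vartheta)\}\|_P=o_P(1)$.

Then the conclusions of Theorem 3.4 hold with $V=V_{\mathcal L}$.

*Proof.* Put $\epsilon=(\|r(\hat\Lambda)\|_\infty/\mu-1)_+=o_P(1)$. The vector $\Lambda'=(\hat\Lambda+\epsilon\Lambda^\circ)/(1+\epsilon)$ is feasible for the population problem. Since $\phi^*$ is the element of least norm in a convex set,
$$
\|\phi_{\Lambda'}-\phi^*\|_P^2\le\|\phi_{\Lambda'}\|_P^2-V=o_P(1).
$$
Hence $\|\phi_{\hat\Lambda}-\phi^*\|_P=o_P(1)$.

Condition on one half. On the other half, the variables $\hat\beta_j+\hat\Lambda^\top m(\hat\vartheta)-\beta_j-\phi^*$ are i.i.d. Their variance is $o_P(1)$ by (c). By Lemmas 3.1 and 2.3, their mean is
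$$
r(\hat\Lambda)^\top(\hat\vartheta-\vartheta)=O_P(\mu s\lambda)=O_P(\delta/\sqrt n).
$$
Chebyshev's inequality gives the linear expansion.

Markov's inequality gives $n^{-1}\sum_i(\hat\phi_i-\phi^*(W_i))^2=o_P(1)$. The fourth moment bound gives $E_n\phi^{*2}=V+o_P(1)$, so $\hat V=V+o_P(1)$. The same bound gives Lindeberg's condition when $V$ is bounded away from zero.

When $V\to0$, we have $\sqrt n\,E_n\phi^*=o_P(1)$. Passing to subsequences, we see that adding noise of any fixed variance $\epsilon^2/n$ produces a pivot, uniformly over the class. A diagonal argument allows $\epsilon=\epsilon_n\to0$. ∎

*Proof of Theorem 3.4.* We prove a slightly more general statement for later use. Let $\mathcal D$ consist of the canonical basis vectors and, possibly, one further deterministic vector $(f,g,\rho)$ for which $z^\top f$, $z^\top g$ and $x^\top\rho$ have bounded sub-Gaussian norms. Let $\mathcal L$ be $R$ times the convex hull of $\pm\mathcal D$, and run Program 3.2 over $\mathcal L$. Without the extra vector, $\mathcal L$ is the $\ell_1$ ball.

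For $\Lambda\in\mathcal D$, the variable $\phi_\Lambda$ and the coordinates of $r_W(\Lambda)$ have bounded $\psi_1$ norms. Apply (6) to these variables, to their squares, and to the products $\phi_\Lambda\phi_{\Lambda'}$. By linearity, with probability tending to one and uniformly over $\mathcal L$,
$$
\|\hat r(\Lambda)-r(\Lambda)\|_\infty\le CR\lambda=:\epsilon\mu,\qquad
|(E_I-E)\phi_\Lambda^2|\le CR^2\Big(\lambda+\frac{\log^2p}{n}\Big).
$$
Here $\epsilon=CRk\lambda/\delta\to0$. The second bound is $o(1)$ because $R^2\lambda\to0$ and $R^2(\log p)^2/n\le(Rk\lambda)^2$. Moreover,
$$
\Lambda^\top\{m(\hat\vartheta)-m(\vartheta)\}=\{r_W(\Lambda)-r_W(0)\}^\top(\hat\vartheta-\vartheta)
$$
has $\|\cdot\|_P$ and $\|\cdot\|_I$ norms at most $CRs\lambda=o(1)$.

The vector $(1-\epsilon)\Lambda^*+\epsilon\Lambda^\circ$ is feasible for the empirical program, and comparison with it gives (b). The bounds above give (a) and (c). Finally, $\sup_{\mathcal L}E\phi_\Lambda^4\le CR^4=o(n)$, so Lemma B.1 applies. ∎

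**Lemma B.2 (Mixtures).** Let $p\ge n^3$, $\kappa\le n$ and $0<a\le1/4$. Let $b$ have entries $a\lambda$ on a uniformly random $\kappa$-subset of $p-1$ given coordinates and zeros elsewhere, and suppose $\|b\|_2\le1/4$. Let $e$ be supported off these coordinates, with $\|e\|_2^2\le2$. Then the total variation distance between $N(0,I)^{\otimes n}$ and the mixture of the laws $N(0,I+eb^\top+be^\top)^{\otimes n}$ tends to zero.

*Proof.* Let $L_b$ be the likelihood ratio. The Gaussian integral for covariances $I+F$ and $I+F'$ gives $E_0[L_bL_{b'}]=\det(I-FF')^{-n/2}$. Here this equals
$$
(1-\|e\|_2^2\,b^\top b')^{-n}\le p^{4a^2O}\le p^{O/4},
$$
where $O$ is the size of the intersection of the two supports. For independent $b,b'$, we have $E\binom Oi\le\binom\kappa i(\kappa/(p-1))^i$. Hence
$$
E\,p^{O/4}\le\exp\{\kappa^2p^{1/4}/(p-1)\}\to1,
$$
and the $\chi^2$ divergence tends to zero. ∎

*Proof of Proposition 3.5.* Take $j=1$ and suppose $k\lambda\ge c_0$ with $0<c_0\le1$. Put $a=1/8$ and $\kappa=\lceil c_0\sqrt n/\log p\rceil\le s+1$. Draw $b$ as in Lemma B.2 on the coordinates $2,\dots,p$. Then $\|b\|_1\to0$ and $\|b\|_2^2\ge a^2c_0/\sqrt n$.

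Let $(y,z)$ be Gaussian with identity covariance, except that $\operatorname{cov}(y,z_l)=\operatorname{cov}(z_1,z_l)=b_l$ for $l\ge2$. Let $x=z+v$ with $v$ independent and standard Gaussian. Then $A=I$ and
$$
\beta=\frac{b-\|b\|_2^2e_1}{1-\|b\|_2^2},\qquad\theta=\frac{e_1-b}{1-\|b\|_2^2}.
$$
These laws lie in $\mathcal G$ for large $n$, since $1+2a\kappa\le s$. By Lemma B.2, their mixture and $P^0$ merge in total variation.

Suppose a pivot has scale at most a constant $\sigma$ at $P^0$. Then $\hat\sigma_n\le\sigma+1$ with probability tending to one under the mixture as well. Under the mixture, $\sqrt n\,\beta_1\le-a^2c_0$, so $\liminf P(T_n\le0)>1/2$. Under $P^0$ this probability tends to $1/2$, a contradiction. ∎

## C. Materials required for Section 4

In the next two lemmas, $P=P_n$ is a Gaussian law in $\mathcal P$. We assume that the eigenvalues of $\Sigma$ and $\Sigma_d$ are bounded above and that those of $\Omega$ are bounded below. The singular values of $A$, and the quantities $\|\theta\|_2$, $\|\gamma\|_2$ and $\Theta_{jj}$, are then bounded above and below. For $\Lambda=(f,g,\rho)$, put
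$$
N=[\,f,\ \ g\theta^\top-\gamma\rho^\top\,]\in\mathbb R^{p\times(1+p_x)}.
$$

**Lemma C.1 (Gaussian weights).** We have
$$
E\phi_\Lambda^2=\operatorname{tr}(N^\top\Sigma N\Omega)+\Theta_{jj}\,\rho^\top\Sigma_d\rho+\rho_j^2 . \tag{7}
$$
Consequently $\|\Lambda\|_2\le C\|\phi_\Lambda\|_P$, and $V(\delta)\ge c$ for $\delta\le1$.

*Proof.* With $\xi=(u,v^\top)^\top$,
$$
\phi_\Lambda=z^\top N\xi-(w\,z^\top A\rho-\rho_j).
$$
The two terms are centered and uncorrelated, since $\xi$ is independent of $z$. This gives (7). The right side of (7) controls $\|N\|_F$ and $\|\rho\|_2$, and hence also $\|f\|_2$ and $\|g\|_2$. Feasible weights satisfy $(G^\top f)_j\ge1/2$, so $\|f\|_2\ge c$. ∎

Write $N\Omega=[\dot\pi,\dot A]$, where $\dot\pi$ is the first column. Explicitly,
$$
\begin{aligned}
\dot\pi&=f\,E[u^2]+g\,E[\nu u]-\gamma\,E[(v^\top\rho)u],\\
\dot A&=f\,E[uv^\top]+g\,E[\nu v^\top]-\gamma\,E[(v^\top\rho)v^\top].
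\end{aligned} \tag{8}
$$
Define also
$$
\dot\Sigma=-\Sigma(\gamma\rho^\top A^\top+A\rho\gamma^\top)\Sigma,\qquad
\dot\Sigma_d=\dot A^\top G+G^\top\dot A+A^\top\dot\Sigma A,\qquad
\dot\Theta=-\Theta\dot\Sigma_d\Theta .
$$
The formula for Gaussian fourth moments gives
$$
E[zu\,\phi_\Lambda]=\Sigma\dot\pi,\qquad E[zv^\top\phi_\Lambda]=\Sigma\dot A,\qquad E[zz^\top\phi_\Lambda]=\dot\Sigma . \tag{9}
$$

**Lemma C.2 (Information inequality).** Suppose that $E\phi_\Lambda^2\le C$, that $\|\dot A\|_F^2=o(\sqrt n)$, and that $\dot\pi=A\dot\beta$ with $\dot\beta_j\ge0$. Fix $h>0$ and put $t=h/\sqrt n$. For large $n$ there is a Gaussian law $Q_n$ satisfying (1) with parameters
$$
(\beta_t,A_t,\Theta_t)=(\beta,A,\Theta)+t(\dot\beta,\dot A,\dot\Theta),
$$
whose instrument covariance is $\Sigma+o(1)$ in operator norm and whose errors are distributed as $(u-t\dot\beta^\top v,\,v)$. If a pivot is valid along $(P_n)$ and $(Q_n)$ and has bounded scale at most $\sigma_n$ at $(P_n)$, then
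$$
\sigma_n^2\,E\phi_\Lambda^2\ge\dot\beta_j^2-o(1).
$$

*Proof.* Put $L=1+\|\dot A\|_F^2$, so that $t^2L=o(t)$. By (7), $\|\dot\Sigma\|_F\le C$ and $\|\dot\pi\|_2\le\|N\Omega^{1/2}\|_F\|u\|_P\le C$. Thus $\|\dot\beta\|_2\le C$ and $\|\dot\Theta\|_F\le C\sqrt L$. In
$$
\Xi=\Theta_t^{-1}-A_t^\top(\Sigma+t\dot\Sigma)A_t,
$$
the terms of orders zero and one in $t$ cancel, so $\|\Xi\|_F\le Ct^2L=o(t)$. With $A_t^+=(A_t^\top A_t)^{-1}A_t^\top$, define
$$
\Sigma_t=\Sigma+t\dot\Sigma+(A_t^+)^\top\Xi A_t^+ .
$$
This matrix is positive definite for large $n$, and $A_t^\top\Sigma_tA_t=\Theta_t^{-1}$.

Under $Q_n$, draw $z\sim N(0,\Sigma_t)$ and $(u',v')\sim N(0,\Omega)$ independently, and set
$$
x=A_t^\top z+v',\qquad y=x^\top\beta_t+u'-t\dot\beta^\top v' .
$$
Given $z$, the vector $(y-x^\top\beta,\ x-A^\top z)$ is then $N(F^\top z,\Omega)$, where $F=tN\Omega+t^2[\dot A\dot\beta,0]$. Under $P_n$ it is $N(0,\Omega)$. Therefore
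$$
\begin{aligned}
\mathrm{KL}(Q_n\|P_n)&=\mathrm{KL}\big(N(0,\Sigma_t)\,\|\,N(0,\Sigma)\big)+\tfrac12\operatorname{tr}(F^\top\Sigma_tF\Omega^{-1})\\
&=\tfrac{t^2}4\|\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}\|_F^2+\tfrac{t^2}2\operatorname{tr}(N^\top\Sigma N\Omega)+o(t^2).
\end{aligned}
$$
The squared Frobenius norm equals $2(\Theta_{jj}\rho^\top\Sigma_d\rho+\rho_j^2)$. By (7), the divergence between the laws of the full sample is $h^2E\phi_\Lambda^2/2+o(1)$.

Pass to a subsequence along which $\sigma_n\to\sigma$, $\dot\beta_j\to b_0$ and $E\phi_\Lambda^2\to\mathcal I$, and fix $\epsilon>0$. Bounded divergence implies contiguity, so $\hat\sigma_n\le\sigma+\epsilon$ with $Q_n$-probability tending to one. Put
$$
U=\sqrt n(T_n-\beta_j(P_n))/\hat\sigma_n,\qquad\tau=hb_0/(\sigma+\epsilon).
$$
Under $P_n$, $U\rightsquigarrow N(0,1)$. Under $Q_n$, $U\ge U'+\tau-o_P(1)$ with $U'\rightsquigarrow N(0,1)$.

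Apply the variational inequality $\mathrm{KL}\ge E_Q\chi-\log E_Pe^{\chi}$ with $\chi$ equal to $\tau$ times $U$ clipped to a fixed interval. Let $n\to\infty$, and then let the interval increase to $\mathbb R$. This gives $h^2\mathcal I/2\ge\tau^2-\tau^2/2$. Letting $\epsilon\to0$ yields $\sigma^2\mathcal I\ge b_0^2$. ∎

*Proof of Theorem 4.1.* **Necessity.** Since $V$ is nonincreasing, we may fix $\delta\in(0,1]$. Let $\Lambda$ attain $V=V(\delta)$. Write $r(\Lambda)=(e_j,0,0)-J^\top\Lambda$, where
$$
J(\dot\beta,\dot\theta,\dot\gamma)=(G\dot\beta,\ \Sigma\dot\gamma-G\dot\theta,\ G^\top\dot\gamma).
$$
The optimality conditions of the quadratic program (3) provide a multiplier $\dot\vartheta=(\dot\beta,\dot\theta,\dot\gamma)$ with
$$
E[m(\vartheta)\phi_\Lambda]=J\dot\vartheta,\qquad r(\Lambda)^\top\dot\vartheta=\mu\|\dot\vartheta\|_1 . \tag{10}
$$
Taking the inner product of the first equation with $\Lambda$, and then with $\Lambda^\circ$, gives
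$$
V=\dot\beta_j-\mu\|\dot\vartheta\|_1,\qquad\dot\beta_j=E[wu\,\phi_\Lambda]\le\omega^2 .
$$
Hence $\dot\beta_j\ge V$ and $\|\dot\vartheta\|_1\le Ck/\delta$.

By (9), the three blocks of the first equation in (10) read
$$
\dot\pi=A\dot\beta,\qquad\dot A\theta=\dot\gamma-A\dot\theta,\qquad A^\top\dot\Sigma\gamma+\dot A^\top\Sigma\gamma=-G^\top\dot\gamma . \tag{11}
$$
The last two give $\dot\Sigma_d\theta=-\Sigma_d\dot\theta$, that is, $\dot\Theta e_j=\dot\theta$.

By (8), the first two equations of (11) form a linear system for $(f,g)$. Its $2\times2$ coefficient matrix is $\operatorname{cov}(u,\nu)$, which has a bounded inverse. Its right sides have $\ell_1$ norm at most $C(1+\|\dot\vartheta\|_1)$, because $\|\rho\|_2\le C$ by Lemma C.1. Thus
$$
\|f\|_1+\|g\|_1\le Ck/\delta .
$$
By (8), every column of $\dot A$ obeys the same bound. Also $\|\dot A\|_F\le C$, since $\Omega$ is bounded.

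With $t=h/\sqrt n$, the perturbations of $\beta$, $\theta$ and each $\alpha^l$ in Lemma C.2 therefore have $\ell_1$ norm at most $Chs\lambda/\delta$. For a small fixed $h$, they add at most $s/2$ to the sums in Condition 3 and $o(1)$ to the $\ell_1$ norms. All relevant eigenvalues and sub-Gaussian norms change by $o(1)$. As $(P_n)$ is interior, $Q_n\in\mathcal G$ for large $n$. Lemma C.2 now gives $\sigma_n^2V\ge V^2-o(1)$, and $V\ge c$ by Lemma C.1.

**Sufficiency.** A diagonal argument gives $\delta_n\to0$ with $\sigma_n^2\ge V_n(\delta_n)-o(1)$. Enlarging $\delta_n$, we may assume $\delta_n\ge\sqrt{k\lambda}$. Let $\Lambda^\dagger$ attain $V_n(\delta_n)$ at $P_n$. By Lemma C.1, $\|\Lambda^\dagger\|_2\le C$. Under every law in $\mathcal G$, it is therefore an admissible extra element of $\mathcal D$ in the proof of Theorem 3.4. Use that program with $R=M^2$. Since $V_{\mathcal L}\ge c$ on $\mathcal G$, the result is a pivot on $\mathcal G$. At $P_n$ it has $V_{\mathcal L}=V_n(\delta_n)$. ∎

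*Proof of Corollary 4.2.* Suppose $\|r(\Lambda)\|_\infty\le\mu$. Then $\gamma^\top\Sigma f=\Theta_{jj}+O(\mu)$ and $\gamma^\top\Sigma g=O(\mu)$. By (8) and (9),
$$
E[wu\,\phi_\Lambda]=\gamma^\top\Sigma\dot\pi=\omega^2-\Theta_{jj}E[u\,x^\top\rho]+O(\mu).
$$
It follows that
$$
E\phi_\Lambda^2=\|\phi_\Lambda-wu\|_P^2+\omega^2-2\Theta_{jj}E[u\,x^\top\rho]+O(\mu). \tag{12}
$$
For the optimal $\Lambda$ we have $\|x^\top\rho\|_P\le C$ and
$$
\|\Sigma_d\rho\|_\infty=\|A^\top(\Sigma g+G\rho)-G^\top g\|_\infty\le(M+1)\mu .
$$
Hence $E[u\,x^\top\rho]\le CD(\delta)$, which gives the upper bound in (5).

Conversely, let $\rho_0$ attain $D(\delta)$. For $0\le\tau\le1$, the weights $\Lambda=\Lambda^\circ+\tau(0,-A\rho_0,\rho_0)$ have $r(\Lambda)=(0,-\tau\Sigma_d\rho_0,0)$ and are feasible. By (12),
$$
V(\delta)\le\omega^2+C\tau^2-2\tau\Theta_{jj}D(\delta)+C\mu .
$$
Taking $\tau=cD(\delta)$ gives the lower bound in (5).

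If the iterated limit of $D_n$ is zero, Theorem 4.1 and (5) exclude any improvement. If it is positive, there is a sequence $\delta_n\to0$ with $\limsup D_n(\delta_n)>0$. Then $\sigma_n^2=V_n(\delta_n)$ is attainable by Theorem 4.1 and is an improvement by (5). ∎

*Proof of Theorem 4.4, part 1.* By Lemma C.1, $V_{\mathcal L}=V(\delta,R)\ge c$ when $K$ is large. On $\mathcal L$, the variable $\phi_\Lambda$ and the coordinates of $r_W(\Lambda)$ have bounded $\psi_1$ norms. This gives the moment condition and (c) of Lemma B.1. It remains to prove (a) and (b).

**Step 1: the constraint.** Let $\Delta$ be the error of the empirical second moment matrix of $(x,z)$ on $I'$, and put $\kappa=\lceil R^2\rceil$. The $\kappa$-sparse unit vectors have a $1/4$-net, taken support by support, of size at most $(Cp)^\kappa$. Applying (6) on this net shows that, with probability tending to one, $|a^\top\Delta b|\le CR\lambda$ for all $\kappa$-sparse unit vectors $a,b$.

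Sorting the entries of any vector $a$ splits it into $\kappa$-sparse blocks whose Euclidean norms sum to at most $\|a\|_2+\|a\|_1/R$. Hence
$$
|a^\top\Delta b|\le CR\lambda\big(\|a\|_2+\|a\|_1/R\big)\big(\|b\|_2+\|b\|_1/R\big)\quad\text{for all }a,b. \tag{13}
$$
For a suitable $C_1$, it follows that
$$
|q^\top\{\hat r(\Lambda)-r(\Lambda)\}|\le C_1(R\lambda\|q\|_2+\lambda)\qquad(\|q\|_1\le1,\ \Lambda\in\mathcal L). \tag{14}
$$

**Step 2: the objective.** The function $H$ is $2B$-Lipschitz and $H(0)=0$. Symmetrization and the contraction inequality [18, Theorem 4.12] bound $E\sup_{\mathcal L}|(E_{I'}-E)H(\phi_\Lambda)|$ by $CBR$ times the expected sup-norm of a Rademacher average of $m(\vartheta)$. By (6), this is at most $CBR\lambda$.

By (13), the $\|\cdot\|_{I'}$ norms of $z^\top f$, $z^\top g$ and $x^\top\rho$ are bounded on $\mathcal L$. The Cauchy–Schwarz inequality and Lemma 2.3 then give $E_{I'}|\Lambda^\top\{m(\hat\vartheta)-m(\vartheta)\}|\le Cs\lambda$. Finally, $0\le t^2-H(t)\le|t|^3/B$. Together,
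$$
\sup_{\mathcal L}\big|E_{I'}H(\Lambda^\top m(\hat\vartheta))-E\phi_\Lambda^2\big|=O_P\big(B(R+s)\lambda+1/B\big)=o_P(1). \tag{15}
$$

**Step 3: each program has a nearly optimal feasible point.** For $q=(q^1,q^2,q^3)$, partitioned like $\vartheta$, put
$$
\Gamma q=(Aq^1,\ q^3-Aq^2,\ 2q^2).
$$
Then $\|\Gamma q\|_1\le C\|q\|_1$ and $\|\Gamma q\|_2\le C\|q\|_2$. The cross terms cancel in
$$
q^\top J^\top\Gamma q=q^{1\top}\Sigma_dq^1+q^{2\top}\Sigma_dq^2+q^{3\top}\Sigma q^3\ge\|q\|_2^2/M .
$$
Choose $\epsilon\to0$ with $R\lambda+\lambda/\mu=o(\epsilon)$, and let $\Lambda'=(1-\epsilon)\Lambda^*+\epsilon\Lambda^\circ$. Then $\Lambda'\in(1-\epsilon/2)\mathcal L$ and $\|r(\Lambda')\|_\infty\le(1-\epsilon)\mu$. Define
$$
\Lambda_q=\Lambda'+2C_1MR\lambda\,\frac{\Gamma q}{\|q\|_2}\,\mathbf 1\{\|q\|_2>1/R\}.
$$
The added term has Euclidean norm $O(R\lambda)$ and $\ell_1$ norm $O(R^2\lambda)$, so $\Lambda_q\in\mathcal L$. In either case of the indicator, (14) gives
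$$
q^\top\hat r(\Lambda_q)+C_1R\lambda\|q\|_2\le(1-\epsilon)\mu+3C_1\lambda\le\mu .
$$
Thus $\Lambda_q$ is feasible, and $\|\phi_{\Lambda_q}-\phi^*\|_P=o(1)$. By (14) and (15), uniformly in $q$,
$$
q^\top r(\Lambda(q))\le\mu+C_1\lambda,\qquad E\phi_{\Lambda(q)}^2\le V_{\mathcal L}+o_P(1). \tag{16}
$$
Convexity now gives (b).

**Step 4: averaging.** Condition on $I'$, and put $Z_i=\sum_l\cosh(\lambda S_{i,l})$. If $\|X\|_{\psi_1}\le C$, then for small $\lambda$ and all real $S$,
$$
E\cosh(\lambda(S+X))\le(1+C\lambda^2)\cosh(\lambda S)+\lambda\sinh(\lambda S)\,EX .
$$
By the definition of $q_i$ and (16),
$$
E[Z_i\mid W_1,\dots,W_{i-1}]\le Z_{i-1}\big(1+\lambda q_i^\top r(\Lambda_i)+C\lambda^2\big)\le Z_{i-1}e^{\lambda\mu+C\lambda^2}.
$$
Since $Z_0\le3p$, Markov's inequality gives, with probability at least $1-1/p$,
$$
\|S_T/T\|_\infty\le\mu+C\lambda+\frac{\log(6p^2)}{\lambda T}\le\mu+C\lambda .
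$$
The same calculation for the centered increments $r_{W_i}(\Lambda_i)-r(\Lambda_i)$ gives $\|S_T/T-r(\hat\Lambda)\|_\infty\le C\lambda$, because $r$ is affine. As $\lambda=o(\mu)$, this proves (a). ∎

*Proof of Theorem 4.4, part 2.* Take $j=1$ and suppose $R\lambda\ge c_0>0$. Put $a=\min(c_0,1/4)$ and $\kappa=\lfloor\lambda^{-2}\rfloor$. Draw $b$ as in Lemma B.2 on the coordinates $2,\dots,p$, so that $\|b\|_2\le a$ and $\|b\|_2\to a$. Let $P^b$ agree with $P^0$, except that $E[uv]=b$. Every sequence of such laws is interior.

The weights $\Lambda=(e_1,0,b/2)$ satisfy $k\|r(\Lambda)\|_\infty\le k\lambda\le\delta$ and $\|\Lambda\|_1\le1+a/(2\lambda)\le R$ for large $n$. Hence, at $P^b$,
$$
V(\delta,R)\le E(u-x^\top b/2)^2=1-\|b\|_2^2/2 .
$$
A pivot with the stated property would satisfy $\max_bP^b\{\hat\sigma_n^2>1-a^2/4\}\to0$. By Lemma B.2, applied to $(y,x-z)$, the same would hold under $P^0$. But $D=0$ and $\omega=1$ at $P^0$, which contradicts Corollary 4.2. ∎

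## D. Materials required for Section 5

*Proof of Proposition 5.1.* The covariance of $x$ is $2I+bb^\top$, and $E[xu]=b$. The regression of $u$ on $x$ therefore has coefficient and residual variance
$$
\rho=\frac b{2+a^2\kappa},\qquad\varsigma^2=\sigma^2+\frac2{2+a^2\kappa}.
$$
For $\Lambda=(e_1,0,\rho)$ we have
$$
r(\Lambda)=(0,0,-\rho),\qquad k\|\rho\|_\infty\le\frac k{a\kappa},\qquad E\phi_\Lambda^2=\varsigma^2+\rho_1^2,\qquad\rho_1^2\le\frac1\kappa .
$$
Take $\delta=\max\{k/(a\kappa),\sqrt{k\lambda}\}$, which tends to zero in parts 1 and 2.

In part 1, $\|\Lambda\|_1\le2$, and Theorem 3.4 applies with $R=M^2$. In part 2, $\|\Lambda\|_1=1+\sqrt\kappa/3$ and $\Omega$ has bounded spectrum, so Theorem 4.4 applies with $R=2M^2+\sqrt\kappa$. In both cases $V(\delta,R)\le\varsigma^2+o(1)$, and $\varsigma^2$ has the claimed limit.

For part 3, use the same $\Lambda$ in Lemma C.2. The lemma applies because $\Omega\succeq\min(1,\sigma^2)I$. From (8) and the normal equations for $\rho$,
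$$
\dot\beta=\varsigma^2e_1,\qquad\dot A=e_1\rho^\top,\qquad\dot\Sigma=-(e_1\rho^\top+\rho e_1^\top),\qquad\dot\Theta=0 ,
$$
and $\|\dot A\|_F=\|\rho\|_2\le1$. The laws $Q_n$ thus lie in the stated subclass. We obtain
$$
\sigma_n^2\ge\frac{\varsigma^4}{\varsigma^2+\rho_1^2}-o(1)=\varsigma^2-o(1).
$$

For part 4, use $\Lambda^\circ$ in Lemma C.2. Then
$$
\dot\beta=\omega^2e_1,\qquad\dot A=e_1b^\top,\qquad\dot\Theta e_1=-(b+ae_1),
$$
and $\|\dot A\|_F^2\le a\kappa=O(k)=o(\sqrt n)$. The sum in Condition 3 for the perturbed $\theta$ is at most $1+hs\,a\kappa/k$. The sums for the perturbed $\beta$ and $\alpha^l$ are at most $2$. For a small fixed $h$, therefore, $Q_n\in\mathcal P$, and Lemma C.2 gives $\sigma_n^2\ge\omega^2-o(1)$. ∎
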